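\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}

\title{Average number of components of induced subcomplexes:\\ a short proof of the Billera-Lee bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Codenotti, Santos and Spreer states that, among strongly connected pure complexes with given dimension and numbers of vertices and edges, the Billera-Lee ball has the largest $\tau_0$, a weighted average of the zeroth reduced Betti numbers of induced subcomplexes. We give a short, self-contained proof, which orders the vertices greedily, counts local minima, and applies convexity. It closes a gap in the original argument and yields the inequality separately for induced subcomplexes of each size.

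We also correct the accompanying estimate that compares Billera-Lee balls with Billera-Lee spheres, and give a short derivation of the formula for the $\tau$-vector of a connected sum.
\end{abstract}

\section{Introduction}

This note is about the \emph{$\tau$-vector} of a simplicial complex $C$. If the vertex set $V$ of $C$ has $n$ elements, its entries are
\begin{equation}\label{eq:tau}
\tau_i(C)=\sum_{s=0}^{n}\frac{1}{(n+1)\binom ns}\sum_{\substack{W\subseteq V\\ |W|=s}}\tilde\beta_i(C[W]),
\end{equation}
where $C[W]$ consists of the faces contained in $W$ and reduced Betti numbers are taken over a fixed field $\F$. Our aim is a simple proof of the sharp upper bound for $\tau_0$ on strongly connected complexes.

\subsubsection*{Previous work}

The $\tau$-vector is Murai and Novik's normalization \cite{MN1} of the $\sigma$-vector, which Bagchi and Datta \cite{BD} introduced to study tight triangulations. In characteristic zero, its entries are maximized among spheres of a given $f$-vector by the spheres of Billera and Lee \cite{BL}. This is due to Migliore and Nagel \cite{MiNa} for polytopes and to Adiprasito \cite{Adi} in general; we neither use nor reprove these results. Codenotti, Santos and Spreer found the following counterpart for a much larger class of complexes. The Billera-Lee graph $G(n,m,d)$ in the statement is defined in Section~\ref{ssec:BL}.

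\begin{theorem}[Codenotti, Santos and Spreer {\cite[Corollary 3.10, Theorem 3.11]{CSS}}]\label{thm:intro}
Let $C$ be a strongly connected pure complex of dimension $d\ge1$ with $n$ vertices and $m$ edges. Then
\[
\tau_0(C)\le\tau_0(G(n,m,d)).
\]
For $d\ge3$ the bound is attained by a Billera-Lee $d$-ball. If also $m\ge(d+1)n-\binom{d+2}2$, this maximum is at least $\tau_0(G(n,m,d+1))$, the value for a Billera-Lee $d$-sphere.
\end{theorem}

The proof in \cite{CSS} first bounds $\tau_0$ in terms of the in-degrees of a vertex ordering. This is done by induction, using the independence of $\tau$ from the ground set and a summation formula for quotients of binomial coefficients. It then asserts that the bound grows when the in-degree sequence is replaced by the Billera-Lee one. That assertion fails for some of the orderings allowed there, see Remark~\ref{rem:gap}.

By Hochster's formula, the inner sums in \eqref{eq:tau} for $i=0$ form the linear strand of the graded Betti numbers of the Stanley-Reisner ring. For bounds on this strand by algebraic methods, such as comparison with lex ideals, see \cite{HK,JV,Mur,RVT}.

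\subsubsection*{Outline of the paper}

Section~\ref{sec:setup} contains the definitions and Section~\ref{sec:main} the whole proof of Theorem~\ref{thm:intro}. We keep from \cite{CSS} the idea of using in-degrees, and make two changes. First, we compare the inner sums in \eqref{eq:tau} one at a time, by a direct count. The weights then play no role, so the induction, the change of ground set and the summation formula all disappear, and the conclusion is stronger (Theorem~\ref{thm:main}). Second, we order the vertices greedily. In such an ordering the in-degree rises by at most one at each step, which is what the comparison with the Billera-Lee sequence requires.

The tools are classical. Bounding components by local minima is the zeroth Morse inequality for a vertex ordering; see \cite[Section 2.2]{MN2}, where this form of Morse theory is traced to Brehm and K\"uhnel. The greedy ordering is the \emph{maximum cardinality search} of Tarjan and Yannakakis \cite{TY}. It also occurs in \cite[Proposition 3.12]{CSS}, where it serves to bound in-degrees of nearly complete graphs from below. The multisets that we call staircases appear, through their multiplicity vectors, in Goodarzi's description of the clique vectors of $d$-connected chordal graphs \cite{Goo}.

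Section~\ref{sec:exact}, which is not needed for Theorem~\ref{thm:intro}, treats two further statements of \cite{CSS}. Theorem 3.11 there ends with the claim that $\tau_0(G(n,m,d))/\tau_0(G(n,m,d+1))$ is less than $(d+3)/(d+1)$. This claim is false (Example~\ref{ex:quotient}), and we prove it with $(d+4)/(d+1)$ instead. Finally, we derive the connected sum formula \cite[Theorem 4.6]{CSS} without binomial sums, together with the adjustment it needs for non-orientable manifolds.

\section{Setup}\label{sec:setup}

\subsection{Complexes and vertex orderings}

A pure $d$-complex is \emph{strongly connected} if any two facets are linked by a chain of facets in which consecutive ones share $d$ vertices. We write $\beta_0$ for the number of connected components. Thus $\tilde\beta_0(C[W])=\beta_0(C[W])-1$ for $W\neq\emptyset$, while $\tilde\beta_0(C[\emptyset])=0$. These numbers depend only on the graph of $C$.

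Given an ordering $v_1,\dots,v_n$ of the vertices of a graph, the \emph{in-degree} $\delta_i$ is the number of neighbors of $v_i$ that precede it. The in-degrees add up to the number of edges. We have a \emph{perfect elimination ordering} (p.e.o.) if the earlier neighbors of each vertex are pairwise adjacent.

\subsection{Staircases and Billera-Lee graphs}\label{ssec:BL}

\begin{definition}
A \emph{$d$-staircase} is a multiset formed by $0,1,\dots,k-1$, for some $k>d$, together with any number of \emph{spare} entries from $\{d,\dots,k-1\}$. It is \emph{extreme} if at most one spare entry exceeds $d$.
\end{definition}

An extreme $d$-staircase with $n$ entries is either $(0,1,\dots,n-1)$ or can be listed as
\begin{equation}\label{eq:BL}
(0,1,\dots,k-1,\;j,\;d,\dots,d),\qquad d\le j\le k-1.
\end{equation}
The sum of \eqref{eq:BL} is $m_k+(j-d)$, where $m_k=\binom k2+(n-k)d$, and $m_{k+1}-m_k=k-d$. Hence there is exactly one extreme $d$-staircase with $n$ entries and sum $m$ for each $m$ from $m_{d+1}=dn-\binom{d+1}2$ to $m_n=\binom n2$.

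\begin{definition}[{\cite[Section 3.2]{CSS}}]
A \emph{Billera-Lee graph} $G(n,m,d)$ is a graph with a p.e.o.\ whose in-degree sequence is this extreme staircase, listed as above.
\end{definition}

We recall how these graphs arise in the construction of \cite{BL}. For $d\ge3$ put
\[
F_{a,b}=\{1,\dots,d-3\}\cup\{a-1,a,b-1,b\},\qquad d-1\le a\le b-2\le n-2.
\]
The Billera-Lee $d$-ball with $h$-vector $(1,n-d-1,m-m_{d+1},0,\dots,0)$ has as facets all the $F_{d-1,b}$ and the first $m-m_{d+1}$ of the other $F_{a,b}$, sorted by $b$ and then by $a$. The former make $\{1,\dots,d+1\}$ a clique and join each larger $b$ to $1,\dots,d-1$ and $b-1$. Each of the latter adds the single edge $ab$. So this ball, which is strongly connected, has graph $G(n,m,d)$. The facets used to obtain nonzero $h_3,h_4,\dots$ add no vertices or edges. A Billera-Lee $d$-sphere is the boundary of a Billera-Lee $(d+1)$-ball, and for $d\ge3$ it has the same graph $G(n,m,d+1)$ as that ball.

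\section{$\tau_0$ of strongly connected pure complexes}\label{sec:main}

\subsection{Components via local minima}

Fix an ordering of the vertices of a graph $G$. A \emph{local minimum} of a vertex set $W$ is a vertex of $W$ with no earlier neighbor in $W$.

\begin{lemma}\label{lem:count}
Every set $W$ has at least $\beta_0(G[W])$ local minima. Consequently, for $1\le s\le n$,
\[
\sum_{|W|=s}\beta_0(G[W])\le\sum_{i=1}^n\binom{n-1-\delta_i}{s-1}.
\]
For a p.e.o., equality holds in both statements.
\end{lemma}

\begin{proof}
The first vertex of each component of $G[W]$ is a local minimum. The inequality follows because $v_i$ is a local minimum of exactly $\binom{n-1-\delta_i}{s-1}$ sets of size $s$.

Suppose that a component has two local minima, and take a shortest path between them in $G[W]$. The latest vertex of the path is not a local minimum, so it is an inner vertex. Its two neighbors on the path precede it and are not adjacent. Hence the ordering is not a p.e.o.
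\end{proof}

\subsection{Greedy orderings and the upper bound}

\begin{lemma}\label{lem:greedy}
Every strongly connected pure $d$-complex has a vertex ordering whose in-degrees form a $d$-staircase.
\end{lemma}

\begin{proof}
Begin with the vertices of a facet, which get in-degrees $0,1,\dots,d$. From then on, always choose a vertex with the most neighbors in the set $U$ of vertices already chosen.

As long as $U\ne V$, some facet lies in $U$ and some facet does not. By strong connectivity, two such facets share $d$ vertices, so some vertex outside $U$ has at least $d$ neighbors in $U$. Thus $\delta_i\ge d$ for all $i>d$.

Moreover, $\delta_{i+1}\le\delta_i+1$. This is clear for $i\le d+1$. For larger $i$ it holds because $v_{i+1}$ was available when $v_i$ was chosen, and so has at most $\delta_i$ neighbors among $v_1,\dots,v_{i-1}$. Hence the in-degrees take every value from $0$ to their maximum, and no value below $d$ is repeated.
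\end{proof}

\begin{lemma}\label{lem:exchange}
Let $\psi$ be a convex function on $\{0,\dots,n-1\}$. Among the $d$-staircases with $n$ entries and sum $m$, the extreme one maximizes $\sum_i\psi(\delta_i)$.
\end{lemma}

\begin{proof}
If there are two spare entries $a\ge b>d$, replace them by $a+1$ and $b-1$. The result is again a $d$-staircase, since $a+1$ is either still spare or equal to $k$, in which case it prolongs $0,1,\dots,k-1$. By convexity, $\sum_i\psi(\delta_i)$ does not decrease. The sum of squares strictly increases, so after finitely many steps we reach the extreme staircase.
\end{proof}

\begin{theorem}\label{thm:main}
Let $C$ be a strongly connected pure $d$-complex, $d\ge1$, with $n$ vertices and $m$ edges, and let $G=G(n,m,d)$. Then, for every $s$,
\[
\sum_{|W|=s}\tilde\beta_0(C[W])\le\sum_{|W|=s}\tilde\beta_0(G[W]).
\]
In particular, $\tau_0(C)\le\tau_0(G)$.
\end{theorem}

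\begin{proof}
We may assume $2\le s\le n$, as otherwise both sides vanish. The function $\psi(t)=\binom{n-1-t}{s-1}$ is convex, because $\psi(t)-\psi(t+1)=\binom{n-2-t}{s-2}$ is non-increasing. Let $\delta$ be the staircase given by Lemma~\ref{lem:greedy} and $\delta'$ the extreme one with the same size and sum. By Lemmas~\ref{lem:count} and~\ref{lem:exchange},
\[
\sum_{|W|=s}\beta_0(C[W])\le\sum_i\psi(\delta_i)\le\sum_i\psi(\delta'_i)=\sum_{|W|=s}\beta_0(G[W]).
\]
Subtract $\binom ns$ from both ends.
\end{proof}

This proves Theorem~\ref{thm:intro}, since the Billera-Lee $d$-balls and $d$-spheres are themselves strongly connected pure $d$-complexes.

\begin{remark}\label{rem:gap}
The argument of \cite[Lemma 3.9]{CSS} only asks that the in-degrees start with $0,1,\dots,d$ and stay at least $d$. This is not enough. Take the $3$-sphere obtained by suspending the boundary of a tetrahedron $abce$ from points $x$ and $y$. The ordering $x,a,b,c,y,e$ has in-degrees $(0,1,2,3,3,5)$, whereas the Billera-Lee sequence is $(0,1,2,3,4,4)$. The first sequence gives a strictly larger bound in Lemma~\ref{lem:count} for $s=3$ and the same bound for all other $s$. So it gives a strictly larger bound on $\tau_0$.
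\end{remark}

\section{Exact values of $\tau$}\label{sec:exact}

\subsection{The weights via random orderings}

Order $V\cup\{*\}$ uniformly at random, where $*$ is a new element, and let $W$ be the set of elements preceding $*$. For $U\subseteq V$, the induced ordering of $U\cup\{*\}$ is again uniform. Hence, for $A\subseteq U$,
\begin{equation}\label{eq:prob}
\Pr(W\cap U=A)=\frac{|A|!\,(|U|-|A|)!}{(|U|+1)!}=\frac1{(|U|+1)\binom{|U|}{|A|}}.
\end{equation}
Thus, for a complex $C$ whose vertex set is any subset of $V$, the expectation of $\tilde\beta_i(C[W])$ is $\tau_i(C)$. This model underlies the description of $\mu$-numbers as averages over orderings in \cite{MN1,MN2}; an equivalent urn model is given in \cite[Section 2.2]{CSS}.

By \eqref{eq:prob}, a vertex of in-degree $t$ is a local minimum of $W$ with probability
\[
\varphi(t)=\frac1{(t+1)(t+2)},
\]
and $W$ is nonempty with probability $n/(n+1)$. For a graph with a p.e.o., Lemma~\ref{lem:count} therefore recovers the formula of \cite[Lemma 3.2]{CSS}:
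\begin{equation}\label{eq:chordal}
\tau_0(G)=\sum_{i=1}^n\varphi(\delta_i)-\frac n{n+1}.
\end{equation}

\subsection{Billera-Lee balls versus spheres}

\begin{example}\label{ex:quotient}
Let $d=3$, $n=10$ and $m=39$. The in-degree sequences of $G(10,39,3)$ and $G(10,39,4)$ are $(0,1,\dots,8,3)$ and $(0,1,\dots,7,7,4)$. By \eqref{eq:chordal}, their values of $\tau_0$ are
\[
\frac9{10}+\frac1{20}-\frac{10}{11}=\frac{162}{3960}
\qquad\text{and}\qquad
\frac89+\frac1{72}+\frac1{30}-\frac{10}{11}=\frac{107}{3960}.
\]
The quotient $162/107$ exceeds $(d+3)/(d+1)=3/2$.
\end{example}

\begin{proposition}\label{prop:quotient}
If $n\ge d+3$ and $(d+1)n-\binom{d+2}2\le m<\binom n2$, then
\[
\tau_0(G(n,m,d))<\frac{d+4}{d+1}\,\tau_0(G(n,m,d+1)).
\]
\end{proposition}

The hypotheses say that both graphs exist and are not complete. For complete graphs both values are zero.

\begin{proof}
Let $N=\binom n2-m$. The sequence \eqref{eq:BL} is obtained from $(0,1,\dots,n-1)$ in $N$ unit steps, by lowering the last entry until it reaches $d$, then the entry before it, and so on. A step from $t$ to $t-1$ increases \eqref{eq:chordal} by
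\[
w(t)=\varphi(t-1)-\varphi(t)=\frac2{t(t+1)(t+2)}.
\]
So $\tau_0(G(n,m,d))$ is the sum of the first $N$ terms in the concatenation of the blocks
\[
B_r=\bigl(w(r),w(r-1),\dots,w(d+1)\bigr),\qquad r=n-1,n-2,\dots,d+1.
\]
The same holds for $\tau_0(G(n,m,d+1))$ once the last term of each block is deleted.

To pass from the first sum to the second, we thus replace the last term of each fully used block $B_r$ by a term of a later block, which is larger than $w(r+1)$. The modified block has sum larger than $w(r+1)+\dots+w(d+2)$. Since $w(t+1)/w(t)=t/(t+3)$, this is at least $(d+1)/(d+4)$ times the sum of $B_r$. All other terms are positive and unchanged, and the inequality follows.
\end{proof}

\begin{remark}
The constant $4$ cannot be replaced by a smaller one that works for all $d$. For fixed $N\ge3$ and $n=d+1+N$, the quotient equals
\[
1+\frac{w(d+1)-w(n-2)}{w(n-2)+\sum_{t=d+2}^{n-1}w(t)}=1+\frac{3(N-2)}{Nd}+O(d^{-2})\qquad(d\to\infty),
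\]
and $N$ may be taken arbitrarily large.
\end{remark}

\subsection{Connected sums}

Let $M_1$ and $M_2$ be closed connected triangulated $d$-manifolds, $d\ge2$, whose vertex sets $V_1$ and $V_2$ meet exactly in a common facet $D$. Their connected sum $M_1\#M_2$ is the complex $X=M_1\cup M_2$ with the face $D$ removed. Put $n_k=|V_k|$, $V=V_1\cup V_2$ and $n=|V|=n_1+n_2-d-1$. Let $\varepsilon_k=1$ if $M_k$ is $\F$-orientable and $\varepsilon_k=0$ otherwise.

\begin{theorem}[{\cite[Theorem 4.6]{CSS}} for $\varepsilon_1=\varepsilon_2=1$]
The difference $\tau_i(M_1\#M_2)-\tau_i(M_1)-\tau_i(M_2)$ vanishes for $1\le i\le d-2$, and equals
\begin{align*}
&\frac1{d+2}-\frac1{n_1+1}-\frac1{n_2+1}+\frac1{n+1}&&\text{for }i=0,\\
&\frac1{d+2}-\frac{\varepsilon_1}{n_1+1}-\frac{\varepsilon_2}{n_2+1}+\frac{\varepsilon_1\varepsilon_2}{n+1}&&\text{for }i=d-1.
\end{align*}
\end{theorem}

\begin{proof}
As in \cite{CSS}, we compare Betti numbers for each $W$. The intersection of $M_1[W]$ and $M_2[W]$ is the simplex on $W\cap D$. By Mayer-Vietoris, $\tilde\beta_i(X[W])=\tilde\beta_i(M_1[W])+\tilde\beta_i(M_2[W])$ for $i\ge0$, except that $\tilde\beta_0$ is larger by one when $W$ misses $D$ but misses neither $V_1$ nor $V_2$.

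Removing $D$ does not affect $\tilde\beta_i$ for $i\le d-2$. It raises $\tilde\beta_{d-1}$ by one if $D\subseteq W$ and $D$ lies in no $d$-cycle of $X[W]$, and leaves it unchanged otherwise. The $d$-cycles of $X[W]$ are sums of $d$-cycles of $M_1[W]$ and $M_2[W]$. A nonzero $d$-cycle of $M_k$ exists precisely when $\varepsilon_k=1$, and it uses every facet of $M_k$. So the increase occurs exactly when $W$ contains $D$ but contains no $V_k$ with $\varepsilon_k=1$.

By \eqref{eq:prob}, the random set $W$ misses a given set $U$ with probability $1/(|U|+1)$, and contains it with the same probability. Inclusion-exclusion gives the two formulas.
\end{proof}

\end{document}
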